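# A feedback proof of uniform large deviations under Lyapunov conditions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Jiang, Wang, Zhai and Zhang proved a uniform large deviation principle (ULDP) for stochastic differential equations with locally monotone, unbounded and possibly degenerate coefficients under a Lyapunov condition. We give a short direct proof of their theorem. For the upper bound, we construct a control from the noise by a linear feedback. A single application of Itô's formula then bounds both the energy of this control and its tracking error by the logarithm of an exponential martingale. The lower bound is a Cameron–Martin shift, and everything else is a deterministic Gronwall argument. No variational representation, Laplace principle, tightness argument or time discretization is needed, and the resulting bounds hold for every noise intensity.

**Keywords:** Uniform large deviations; Lyapunov conditions; feedback control; exponential martingale; degenerate noise

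**AMS Subject Classification:** 60F10; 60H10.

## 1 Introduction

Let $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$ be continuous. To the differential equation

$$dX(t)=b(X(t))\,dt,\qquad X(0)=x,\tag{1.1}$$

we attach the small noise equation

$$dX^{\varepsilon,x}(t)=b(X^{\varepsilon,x}(t))\,dt+\sqrt\varepsilon\,\sigma(X^{\varepsilon,x}(t))\,dB(t),\qquad X^{\varepsilon,x}(0)=x.\tag{1.2}$$

Here $\varepsilon>0$, and $B$ is an $m$-dimensional Brownian motion on a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ with the usual conditions.

The long time behavior of (1.2) is studied by restarting the process many times, so one needs large deviation bounds that are uniform in $x$. Freidlin and Wentzell [8] proved such bounds for bounded coefficients with uniformly elliptic noise, and for Lipschitz drifts with additive noise. Jiang, Wang, Zhai and Zhang [12, Theorem 2.1] obtained them under only a local monotonicity condition and a Lyapunov condition, and built their results on metastability upon this theorem. Our aim is to prove the same theorem by elementary means.

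Let us review the available methods. The proof in [12] follows Wang, Yang, Zhai and Zhang [18] and uses the weak convergence approach. It rests on the Boué–Dupuis variational formula [3], on the criterion for the uniform Laplace principle in [4], and on a passage from that principle to the ULDP (see [16]). The Yamada–Watanabe theorem and estimates for a randomly controlled stochastic equation are also required. Wang and Yang [17] weaken the monotonicity condition by the same approach, which also underlies recent work such as [2].

Older methods, developed for more regular coefficients, discretize time and prove superexponential approximation estimates [1], [7, Section 5.6], or combine exponential tightness with local bounds [6]. Puhalskii [15] and Chiarini and Fischer [5] showed, for a fixed initial value, that the essential hypothesis is uniqueness for a limiting controlled equation. Their tools are idempotent probability and weak convergence, respectively.

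The present proof has two ingredients.

- **A feedback control for the upper bound.** Let $r$ be the amount by which the path $X=X^{\varepsilon,x}$ fails to solve the equation $\dot X=b(X)+\sigma(X)h$ in integrated form. We choose $h=\lambda\sigma^*(X)r$ with $\lambda$ large. This is a linear equation for $r$, and it leads to the exact identity (2.10). The identity shows that $r$ is small and $\frac12\int|h|^2\le s$, except on an event of probability $O(e^{-s/\varepsilon})$.

- **One deterministic stability estimate.** A path that nearly solves the controlled equation stays near its solution. This fact gives uniqueness, compactness of level sets and uniformity in $x$. It also removes the localization, so the Lyapunov function is never applied to a stochastic process.

Several of the ideas have a history. Approximating the noise by a path of controlled energy is the classical plan for the upper bound, usually carried out with polygons [7, 8]. The shift used for the lower bound is also classical. Exponential martingales with deterministic test functions give the local upper bound in [6]. The residual of the controlled equation is used in [5] to identify weak limits, and our Gronwall computations are deterministic versions of those in [12, 18]. Steering one process toward another by feedback is familiar from asymptotic and generalized couplings [9, 14]. What we contribute is the use of the feedback identity (2.10) for the upper bound, for which we know no earlier source, and the resulting short proof.

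Section 2 contains the theorem and its complete proof. Section 3 gives two brief applications.

## 2 Uniform large deviation principles

Fix $T>0$, and let $\mathcal E=C([0,T],\mathbb R^d)$ carry the uniform metric $\rho$. For functions $I_x:\mathcal E\to[0,\infty]$, $x\in\mathbb R^d$, write $\Phi_x(s)=\{\varphi:I_x(\varphi)\le s\}$.

**Definition 2.1.** We call $I_x$ a *rate function* if $\Phi_x(s)$ is compact for each $s<\infty$. The family $\{I_x\}$ has *compact level sets on compacts* if $\bigcup_{x\in K}\Phi_x(s)$ is compact for each $s<\infty$ and each compact $K\subset\mathbb R^d$.

**Definition 2.2.** The family $\{X^{\varepsilon,x}\}$ satisfies the *ULDP* with rate functions $I_x$, uniformly over bounded sets, if the following holds. Given a bounded $K\subset\mathbb R^d$ and $\delta,\gamma,s_0>0$, there is $\varepsilon_0>0$ such that

$$\mathbb P\big(\rho(X^{\varepsilon,x},\varphi)<\delta\big)\ge e^{-(I_x(\varphi)+\gamma)/\varepsilon},\tag{2.1}$$

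$$\mathbb P\big(\operatorname{dist}(X^{\varepsilon,x},\Phi_x(s))\ge\delta\big)\le e^{-(s-\gamma)/\varepsilon}\tag{2.2}$$

whenever $\varepsilon\le\varepsilon_0$, $x\in K$, $\varphi\in\Phi_x(s_0)$ and $s\le s_0$.

### 2.1 The main result on ULDP

We write $\|\cdot\|$ for the Hilbert–Schmidt norm, $\sigma^*$ for the transpose, and $\|\cdot\|_2$ for the norm of $L^2=L^2([0,T],\mathbb R^m)$. The coefficients are continuous throughout. The hypotheses are those of [12].

**Assumption 2.1.** There is $\kappa\in(0,1)$ such that, for each $R>0$ and some $L_R>0$,

$$2\langle x-y,b(x)-b(y)\rangle+\|\sigma(x)-\sigma(y)\|^2\le L_R|x-y|^2\tag{2.3}$$

whenever $|x|,|y|\le R$ and $|x-y|\le\kappa$.

**Assumption 2.2.** There are constants $\theta,\eta,C,M>0$ and a function $V\in C^2(\mathbb R^d;\mathbb R_+)$, with $V(x)\to\infty$ as $|x|\to\infty$, such that

$$\langle b,\nabla V\rangle+\frac\theta2\operatorname{Trace}(\sigma^*\nabla^2V\sigma)+\frac{|\sigma^*\nabla V|^2}{\eta V}\le C(1+V),\tag{2.4}$$

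$$\operatorname{Trace}(\sigma^*\nabla^2V\sigma)\ge-M-CV.\tag{2.5}$$

For $h\in L^2$, let $X_x^h$ denote the solution on $[0,T]$ of the skeleton equation

$$X_x^h(t)=x+\int_0^t\big(b(X_x^h(u))+\sigma(X_x^h(u))h(u)\big)\,du.\tag{2.6}$$

Its existence and uniqueness are proved below. With $\inf\emptyset=\infty$, set

$$I_x(\varphi)=\inf\big\{\tfrac12\|h\|_2^2:\ h\in L^2,\ X_x^h=\varphi\big\}.\tag{2.7}$$

**Theorem 2.1.** *Let Assumptions 2.1 and 2.2 hold, and let $X^{\varepsilon,x}$ solve (1.2). Then each $I_x$ is a rate function, the family $\{I_x\}$ has compact level sets on compacts, and $\{X^{\varepsilon,x}\}$ satisfies the ULDP uniformly over bounded sets.*

*More precisely, for all $N,\delta>0$ there is $c<\infty$ such that*

$$\mathbb P\big(\rho(X^{\varepsilon,x},\varphi)<\delta\big)\ge\big(\tfrac12-c\varepsilon\big)\,e^{-I_x(\varphi)/\varepsilon},\tag{2.8}$$

$$\mathbb P\big(\operatorname{dist}(X^{\varepsilon,x},\Phi_x(s))\ge\delta\big)\le e^{cs}\,e^{-s/\varepsilon}\tag{2.9}$$

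*for all $\varepsilon>0$, $|x|\le N$, $\varphi\in\Phi_x(N)$ and $0\le s\le N$.*

The first paragraph is [12, Theorem 2.1].

**Remark 2.1.** We use no uniqueness or non-explosion result for (1.2). The process $X^{\varepsilon,x}$ may be any solution, on any stochastic basis, defined up to its explosion time. Such solutions exist for all continuous coefficients [11, Chapter IV, Section 2]. A path that explodes by time $T$ is counted as infinitely far from every element of $\mathcal E$.

### 2.2 A sufficient condition for ULDP

All the probability theory in the proof is in the next lemma, which concerns stochastic integrals only.

**Lemma 2.1.** *Let $\Sigma$ be a progressively measurable $\mathbb R^{d\times m}$-valued process on $[0,T]$ with $\|\Sigma\|\le\Lambda$. Let $\varepsilon,\alpha>0$ and $c=\Lambda^2T/\alpha^2$. For a control $h$, put*

$$r_h(t)=\sqrt\varepsilon\int_0^t\Sigma\,dB-\int_0^t\Sigma h\,du.$$

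*(a) For each $s>0$ there is a random control $h$ such that*

$$\mathbb P\Big(\tfrac12\|h\|_2^2\le s,\ \ \sup_{t\le T}|r_h(t)|\le\alpha\Big)\ge1-e^{cs-s/\varepsilon}.$$

*(b) For each deterministic $h\in L^2$,*

$$\mathbb P\Big(\sup_{t\le T}|r_h(t)|\le\alpha\Big)\ge\big(\tfrac12-c\varepsilon\big)\,e^{-\|h\|_2^2/(2\varepsilon)}.$$

**Proof.** (a) Let $\lambda=2s/\alpha^2$. The linear equation

$$dr=-\lambda\Sigma\Sigma^*r\,dt+\sqrt\varepsilon\,\Sigma\,dB,\qquad r(0)=0,$$

has bounded coefficients, so Picard iteration gives a continuous adapted solution. Take $h=\lambda\Sigma^*r$. Then $r=r_h$, and Itô's formula gives

$$d\Big(\frac\lambda2|r|^2\Big)=-|h|^2dt+\sqrt\varepsilon\,\langle h,dB\rangle+\frac{\varepsilon\lambda}2\|\Sigma\|^2dt.$$

In terms of

$$Z(t)=\exp\Big(\frac1{\sqrt\varepsilon}\int_0^t\langle h,dB\rangle-\frac1{2\varepsilon}\int_0^t|h|^2du\Big),$$

this reads

$$\frac\lambda2|r(t)|^2+\frac12\int_0^t|h|^2du=\varepsilon\log Z(t)+\frac{\varepsilon\lambda}2\int_0^t\|\Sigma\|^2du.\tag{2.10}$$

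The last term is at most $\varepsilon cs$. The process $Z$ is a positive local martingale, hence a supermartingale, and $Z(0)=1$. By the maximal inequality, $\sup_{t\le T}Z(t)\le e^{s/\varepsilon-cs}$ with probability at least $1-e^{cs-s/\varepsilon}$. On that event (2.10) is at most $s$ for all $t\le T$. Hence $\frac12\|h\|_2^2\le s$ and $|r(t)|^2\le2s/\lambda=\alpha^2$.

(b) Define $Z$ as above with the given $h$, and let $d\mathbb Q=Z(T)\,d\mathbb P$. By Girsanov's theorem, $W=B-\varepsilon^{-1/2}\int_0^\cdot h\,du$ is a Brownian motion under $\mathbb Q$. Moreover,

$$r_h(t)=\sqrt\varepsilon\int_0^t\Sigma\,dW,\qquad \frac{d\mathbb P}{d\mathbb Q}=\exp\Big(-\frac{\xi}{\sqrt\varepsilon}-\frac{\|h\|_2^2}{2\varepsilon}\Big),\qquad \xi:=\int_0^T\langle h,dW\rangle.$$

Under $\mathbb Q$ the variable $\xi$ is centered Gaussian, so $\mathbb Q(\xi\le0)\ge\frac12$. Doob's inequality gives $\mathbb Q(\sup_t|r_h(t)|>\alpha)\le c\varepsilon$. The event $\{\xi\le0,\ \sup_t|r_h(t)|\le\alpha\}$ therefore has $\mathbb Q$-probability at least $\frac12-c\varepsilon$. On this event $d\mathbb P/d\mathbb Q\ge e^{-\|h\|_2^2/(2\varepsilon)}$, which proves (b). ∎

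Let $\mathcal S_N=\{(x,h):|x|\le N,\ \frac12\|h\|_2^2\le N\}$. The *defect* of a continuous path $f$ in the skeleton equation is

$$D_x^hf(t)=f(t)-x-\int_0^t\big(b(f(u))+\sigma(f(u))h(u)\big)\,du.$$

**Theorem 2.2.** *Let $b$ and $\sigma$ be continuous, and suppose that the following two conditions hold for each $N>0$.*

*(i) There is $R$ such that, for every $(x,h)\in\mathcal S_N$, equation (2.6) has a solution $X_x^h$ with $\sup_{t\le T}|X_x^h(t)|\le R$.*

*(ii) For each $\delta>0$ there is $\alpha>0$ such that, for all $(x,h)\in\mathcal S_N$, $t_0\in[0,T]$ and $f\in C([0,t_0],\mathbb R^d)$,*

$$\sup_{t\le t_0}|D_x^hf(t)|\le\alpha\quad\Longrightarrow\quad\sup_{t\le t_0}|f(t)-X_x^h(t)|<\delta.$$

*Then (2.6) has a unique solution, and all conclusions of Theorem 2.1 hold.*

**Proof.** Any solution of (2.6) has zero defect, so (ii) gives uniqueness.

*Step 1: Level sets.* Let $K$ be compact, $x_n\in K$ and $\varphi_n\in\Phi_{x_n}(s)$. Write $\varphi_n=X_{x_n}^{h_n}$ with $\frac12\|h_n\|_2^2\le s+\frac1n$. Along a subsequence, $x_n\to x\in K$ and $h_n\to h$ weakly in $L^2$, with $\frac12\|h\|_2^2\le s$. The path $\varphi=X_x^h$ belongs to $\Phi_x(s)$, and

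$$D_{x_n}^{h_n}\varphi(t)=x-x_n+\int_0^t\sigma(\varphi(u))\big(h(u)-h_n(u)\big)\,du.$$

These functions tend to zero pointwise by weak convergence. They are equicontinuous by the Cauchy–Schwarz inequality, so they tend to zero uniformly. By (ii), $\rho(\varphi,\varphi_n)\to0$.

Thus $\bigcup_{x\in K}\Phi_x(s)$ is compact. Taking $K=\{x\}$ shows that $I_x$ is a rate function. Applied to a constant sequence $\varphi_n=\psi$ with $K=\{x\}$ and $s=I_x(\psi)$, the argument also shows that the infimum in (2.7) is attained when it is finite.

*Step 2: Localization.* Fix $N$ and $\delta$. We may assume $\delta\le1$. Take $R$ from (i) and $\alpha$ from (ii). For $|x|\le N$, write $X=X^{\varepsilon,x}$ and set

$$\tau=T\wedge\inf\{t:|X(t)|\ge R+1\},\qquad\Sigma(t)=\sigma(X(t\wedge\tau)).$$

Lemma 2.1 applies with $\Lambda=\max_{|y|\le R+1}\|\sigma(y)\|$, and the constant $c=\Lambda^2T/\alpha^2$ is independent of $x$ and $\varepsilon$. We claim that almost surely, for all $h\in L^2$ at once,

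$$\tfrac12\|h\|_2^2\le N\ \text{ and }\ \sup_{t\le T}|r_h(t)|\le\alpha\quad\Longrightarrow\quad\rho(X,X_x^h)<\delta.\tag{2.11}$$

Indeed, (1.2) says that $D_x^hX=r_h$ on $[0,\tau]$. By (ii), $|X-X_x^h|<\delta$ on $[0,\tau]$. In particular $|X(\tau)|<R+1$, which forces $\tau=T$ and proves the claim.

*Step 3: The two bounds.* Given $\varphi\in\Phi_x(N)$, choose $h$ with $X_x^h=\varphi$ and $\frac12\|h\|_2^2=I_x(\varphi)$. Lemma 2.1(b) and (2.11) give (2.8).

The bound (2.9) is trivial for $s=0$. For $0<s\le N$, take the control $h$ of Lemma 2.1(a). On the event described there, $X_x^h\in\Phi_x(s)$, and $\rho(X,X_x^h)<\delta$ by (2.11). This gives (2.9).

Finally, given $K,\delta,\gamma,s_0$, choose $N\ge s_0$ with $K\subset\{|x|\le N\}$. Then (2.8) and (2.9) imply (2.1) and (2.2) as soon as $c\varepsilon\le\frac14$, $\varepsilon\log4\le\gamma$ and $cN\varepsilon\le\gamma$. ∎

### 2.3 Proof of Theorem 2.1

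We check the two conditions of Theorem 2.2. Let $(x,h)\in\mathcal S_N$.

**Proof of condition (i).** For $v\in\mathbb R^m$ and $V>0$, Young's inequality gives

$$\langle\sigma^*\nabla V,v\rangle\le\frac{|\sigma^*\nabla V|^2}{\eta V}+\frac\eta4V|v|^2.$$

Together with (2.4) and (2.5), this yields a constant $C_1$ such that

$$\langle\nabla V(y),\,b(y)+\sigma(y)v\rangle\le C_1(1+|v|^2)(1+V(y)),\qquad y\in\mathbb R^d,\ v\in\mathbb R^m.\tag{2.12}$$

At a zero of $V$ we have $\nabla V=0$, so (2.12) holds there as well.

The field $b(y)+\sigma(y)h(t)$ is measurable in $t$ and continuous in $y$. For $y$ in a bounded set it is dominated by an integrable function of $t$. By Carathéodory's theorem [10, Section I.5], equation (2.6) therefore has a local solution $\varphi$, which can be continued as long as it stays bounded. By (2.12), the derivative of $\log(1+V(\varphi))$ is at most $C_1(1+|h|^2)$, so

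$$1+V(\varphi(t))\le\Big(1+\max_{|y|\le N}V(y)\Big)\,e^{C_1(T+2N)}.$$

Since $V$ tends to infinity, $|\varphi|$ is bounded by a constant $R$ that does not depend on $(x,h)\in\mathcal S_N$. Hence $\varphi$ extends to $[0,T]$ with the same bound.

**Proof of condition (ii).** We may assume $\delta\le\kappa$. Put $L=L_{R+1}$ and

$$w(\alpha)=\sup\big\{|b(y)-b(y')|+\|\sigma(y)-\sigma(y')\|:\ |y|,|y'|\le R+1,\ |y-y'|\le\alpha\big\}.$$

By uniform continuity, we can choose $\alpha\in(0,\delta/2]$ with

$$w(\alpha)\big(T+\sqrt{2NT}\big)\,e^{LT+2N}<\delta^2/4.\tag{2.13}$$

Suppose that $|D_x^hf|\le\alpha$ on $[0,t_0]$. Set

$$\varphi=X_x^h,\qquad g=f-D_x^hf,\qquad z=g-\varphi.$$

Then $|f-g|\le\alpha$ and $z(0)=0$. The path $g$ is absolutely continuous, with $\dot g=b(f)+\sigma(f)h$. As long as $|z|\le\delta/2$, the three paths $\varphi,g,f$ lie in the ball of radius $R+1$, and for almost every such time

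$$\begin{aligned}
\frac d{dt}|z|^2&=2\langle z,b(g)-b(\varphi)\rangle+2\langle z,(\sigma(g)-\sigma(\varphi))h\rangle+2\langle z,b(f)-b(g)+(\sigma(f)-\sigma(g))h\rangle\\
&\le2\langle z,b(g)-b(\varphi)\rangle+\|\sigma(g)-\sigma(\varphi)\|^2+|h|^2|z|^2+2|z|\,w(\alpha)(1+|h|)\\
&\le(L+|h|^2)\,|z|^2+w(\alpha)(1+|h|).
\end{aligned}$$

The last line uses (2.3) and $2|z|\le1$. By Gronwall's inequality, $|z|^2$ is bounded by the left side of (2.13) up to the first time that $|z|=\delta/2$. So there is no such time in $[0,t_0]$, and $|f-\varphi|\le\alpha+|z|<\delta$ on this interval.

This proves (ii), and with it Theorem 2.1. ∎

## 3 Applications

Assumption 2.2 entered the proof only through (2.12). Theorem 2.1 therefore remains true when that assumption is replaced by the existence of a $V\in C^1(\mathbb R^d;\mathbb R_+)$ that tends to infinity and satisfies (2.12). In both examples below we take $V(y)=|y|^2$. The coefficients are locally Lipschitz, so Assumption 2.1 holds.

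**Example 3.1 (stochastic van der Pol equation).** Let

$$b(y)=\big(y_2,\ (1-y_1^2)y_2-y_1\big)^*,\qquad\sigma(y)=(0,q(y))^*,$$

where $q$ is locally Lipschitz and $q^2\le c_1(1+y_1^2)(1+|y|^2)$. Young's inequality gives $2y_2qv\le2y_2^2(1+y_1^2)+\frac{c_1}2v^2(1+V)$. Hence

$$\langle\nabla V,b+\sigma v\rangle=2y_2^2(1-y_1^2)+2y_2qv\le\Big(4+\frac{c_1}2v^2\Big)(1+V),$$

and the ULDP holds. This class contains the coefficients $q^2\le c_1(1+y_1^4+y_2^2)$ of [12, Section 4.2]. The special Lyapunov function used there also serves to construct invariant measures, but the ordinary energy is enough for the ULDP.

**Example 3.2 (an explosive equation).** Let $d=2$, $m=1$, $b=0$ and $\sigma(y)=|y|(-y_2,y_1)^*$. The left side of (2.12) vanishes, so the ULDP holds.

On the other hand, $d|X|^2=\varepsilon|X|^4dt$, so the solution started at $x\ne0$ explodes at time $1/(\varepsilon|x|^2)$. Assumption 2.2 would bound the generator of (1.2) applied to $V$ by a multiple of $1+V$ for $\varepsilon\le\theta$, and this excludes explosion [13, Theorem 3.5]. Hence no function satisfies Assumption 2.2 for this equation, and the first order condition (2.12) is strictly weaker.
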